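# The hardest native instances of the independent set problem on neutral-atom arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Maximum Independent Set (MIS) problem and its weighted version (MWIS) are native to neutral-atom quantum processors. Hard native instances have mostly been identified by timing particular solvers. Here we determine the optimal exponent of the weighted problem on the triangular layout. An array with $L$ rows can be solved in time $\varphi^L$, up to polynomial factors, where $\varphi\approx1.618$ is the golden ratio. We construct instances with bounded weights and $O(L^2)$ atoms on which no algorithm achieves a smaller base, unless the Strong Exponential Time Hypothesis fails. Under its quantum analogue, the speed-up on these instances is at most quadratic. We then break the golden-ratio bound for the two other standard native families. Unweighted triangular instances can be solved in time $1.55^L$, and weighted King's lattice instances can be solved and counted in time $1.5437^L$. Under the same hypothesis, both the weights and the choice of lattice therefore change the exponent.

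## Introduction

A test of quantum optimization is informative only if the instances are hard for classical computers. On neutral-atom processors, the Rydberg blockade forbids the simultaneous excitation of nearby atoms. The natural test problem is then MIS on the graph defined by the atom positions, or MWIS when local detunings are available. The first large experiments used King's lattice graphs [1], which classical solvers were later found to handle at thousands of vertices [2].

Cazals et al. [3] looked for harder instances on the triangular layout. They found that density, treewidth and suitable weights increase the runtime of CPLEX, in some cases by orders of magnitude. Such evidence concerns one solver, and it leaves open how hard a native instance can be. They also noted that the known theoretical bounds do not distinguish MIS from MWIS. We address both points with proofs.

Section I states the results and relates them to earlier work. Section II constructs the hardest instances, and Sec. III gives the two faster algorithms. A routine layout argument is deferred to Appendix A.

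## I. Overview of the work

### A. Problem formulation and metrics

The sites of the triangular lattice are the integer pairs $(i,x)$ with $i+x$ even. The neighbours of $(i,x)$ are $(i,x\pm2)$ and $(i\pm1,x\pm1)$. We call $i$ the *row* and $x$ the *layer*. The King's lattice is $\mathbb Z^2$ with horizontal, vertical and diagonal edges.

An instance is a set of atoms in a rectangle with $L$ rows and $M$ sites per row. Its graph is the induced subgraph of the lattice, and each atom has a weight in $\{1,\dots,W\}$. The task is to find the maximum weight of an independent set. We measure the worst-case runtime as a function of $L$, which is proportional to $\sqrt N$ for $N$ atoms at fixed filling and aspect ratio.

We write $\mathcal I_b$ for the family of independent sets of the path $1,\dots,b$. Its size is the Fibonacci number $F_{b+2}\ge\varphi^b$.

The Strong Exponential Time Hypothesis (SETH) [4] states that for every $\eta>0$ there is a $k$ such that $k$-SAT on $n$ variables cannot be solved in time $O(2^{(1-\eta)n})$. Its quantum version (QSETH) [5] makes the same statement for bounded-error quantum algorithms and time $O(2^{(1-\eta)n/2})$. We also use the sparsification lemma [6]. For all $k$ and $\zeta>0$, it rewrites a $k$-CNF formula as a disjunction of at most $2^{\zeta n}$ such formulas with at most $\gamma(k,\zeta)\,n$ clauses each, in time $2^{\zeta n}\,\mathrm{poly}(n)$.

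### B. Prior works

The sweeping line algorithm of Andrist et al. [2] stores one value for each independent set on a cut and runs in time $O(LM\varphi^L)$. It was stated for the King's lattice, and it applies equally to weights and to the triangular lattice. To our knowledge, no smaller base has been proved for either lattice. The tensor contractions used to count on King's graphs also rest on Fibonacci-sized state spaces [7].

MIS is NP-hard on induced subgraphs of the triangular lattice [8], and explicit encodings of arbitrary graphs are known [9, 10]. On unit-disk graphs, the complexity is $2^{\Theta(\sqrt N)}$ under the Exponential Time Hypothesis [11]. These results leave the constant in the exponent open.

Optimal bases under SETH are known for treewidth [12] and for the cutwidth of planar graphs [13]. They do not give the optimal base for a lattice. Ordinary wires carry one bit each and must be separated by an empty row, so they can yield at most the base $\sqrt2$.

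The numerical evidence on weights is mixed. Degree-based weights slow down CPLEX [3], while random weights tend to help kernelization [14].

### C. Our contribution

**Theorem 1.** *Assume SETH. For every $\varepsilon\in(0,1/2)$ there are constants $W$ and $K$ such that MWIS on triangular instances with $L$ rows, $M\le KL$ and weights at most $W$ cannot be solved in time $O((\varphi-\varepsilon)^L)$. Assuming QSETH instead, the same holds for quantum algorithms and time $O((\varphi-\varepsilon)^{L/2})$.*

**Theorem 2.** *Unweighted MIS on triangular instances can be solved in time $1.55^L\,\mathrm{poly}(L,M)$.*

**Theorem 3.** *Let $\kappa\approx1.54369$ be the positive root of $\kappa^4=\kappa^3+2$. On King's lattice instances, the number of independent sets of each total weight can be computed in time $\kappa^L\,2^{O(\sqrt L)}\,\mathrm{poly}(M,W)$. In particular, MWIS can be solved within this time.*

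Theorems 2 and 3 are unconditional. The table compares the bases.

| Native family | Previous algorithm | This work |
|---|---|---|
| Triangular, weighted | $\varphi\approx1.618$ | $\varphi$ is optimal under SETH |
| Triangular, unweighted | $\varphi$ | at most $1.55$ |
| King's, polynomially bounded weights | $\varphi$ | at most $1.5437$ |

The idea behind Theorem 1 is to drop the empty rows between wires. On a fully filled strip, the greedy independent set evolves by a reversible cellular automaton, so the strip transports all of its roughly $\varphi^b$ states on $b$ rows.

This automaton is known as Rule 201, or the Floquet-PXP model [15], and as toggling on a path [16]. We also borrow the simulation of circuits by greedy independent sets [17], planar crossovers [18], and the grouping of variables into blocks from Ref. [12]. Planar blockade structures were already known to realize arbitrary Boolean constraints [19]. The new step is to use the automaton as a channel with a vanishing fraction of wasted rows, while keeping the weights bounded.

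Theorem 3 follows the rank-based approach to dynamic programming [20]. Its new ingredient is the exact rank of the King's transfer matrix.

## II. Identification of the hardest instances

### A. Turning weights into a greedy rule

A *module* is a graph consisting of an induced path $v_1,\dots,v_{2s}$, called its *register*, and further vertices $u_1,\dots,u_k$ in a fixed order. The independent sets of size $s$ in the register are
$$J_a=\{v_1,v_3,\dots,v_{2a-1}\}\cup\{v_{2a+2},v_{2a+4},\dots,v_{2s}\},\qquad 0\le a\le s.$$
The *greedy extension* $I_a$ of $J_a$ scans $u_1,\dots,u_k$ and selects each vertex that has no neighbour selected so far.

**Lemma 1.** *For every nonempty $A\subseteq\{0,\dots,s\}$, there are positive integer weights, at most $(s+3)2^k$, whose maximum-weight independent sets are exactly the $I_a$ with $a\in A$.*

*Proof.* Give $u_j$ the weight $2^{k-j}$. This exceeds the total weight of all later vertices, so $I_a$ is the unique best extension of $J_a$. Let $f(a)<2^k$ be the weight of $I_a\setminus J_a$. Put $e(a)=\mathbf 1[a\in A]-f(a)$ and $B=(s+2)2^k$, and set
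$$w(v_{2a})=B,\qquad w(v_{2a-1})=B+e(a)-e(a-1).$$
The differences have absolute value at most $2^k$. They telescope to give
$$w(I_a)=sB-e(0)+\mathbf 1[a\in A],$$
which is at least $sB$ for $a\in A$. A set with fewer than $s$ register vertices weighs at most $(s-1)(B+2^k)+2^k<sB$. ∎

A module thus chooses one of its allowed states, at no cost, and then computes deterministically. The next lemma says that it can compute anything.

A *lead* of a lattice rectangle is an induced path outside the rectangle that reaches its boundary along a straight lattice line. Distinct leads are required to be disjoint and non-adjacent.

**Lemma 2.** *Fix $q$ and $k$. Take a rectangle with $k$ leads, whose side lengths and whose distances from leads to corners are large enough in terms of $q$ and $k$. For any strings $y^1,\dots,y^q\in\{0,1\}^k$, one can place atoms in the rectangle that form a module together with the leads. This module has $q$ distinguished register states, and the greedy extension of the $a$-th selects the far end of the $j$-th lead if and only if $y^a_j=1$.*

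The proof is in Appendix A.

### B. Channels at full capacity

A *channel* of width $b$, ending at layer $X\ge3b+2$, is the set of sites
$$\{(i,x):\ 1\le i\le b,\ \ 3i\le x\le X\}.$$
It is a filled strip whose rows start one after another. Row $i$ has a *control lead*
$$\{(i+t,\,3i-t):\ 1\le t\le b+1-i\},$$
whose far end is the *control site* $(i+1,3i-1)$.

The sum of the two coordinates equals $4i$ on the $i$-th lead and is at least $4j$ on row $j$ of the channel. It changes by at most 2 along an edge. Hence distinct leads are non-adjacent, and the $i$-th lead can only touch rows $j\le i$. Since it lies in rows above $i$, it touches the channel only through the edge from its control site to $(i,3i)$.

In the greedy order, the leads come first and the channel follows by increasing layer. Each started row has one site in the layers $x-1$ and $x$, and these sites induce a path. The *state* at layer $x$ is the set of rows whose site is selected.

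**Lemma 3.** *For every $Y\in\mathcal I_b$, some setting of the control sites produces the state $Y$ at layer $X$.*

*Proof.* Consider a site $(i,x)$ that is not the first of its row. Its earlier neighbours are $(i,x-2)$ and, where present, $(i\pm1,x-1)$. If row $i-1$ or row $i+1$ is in the state, then row $i$ is out of the state and stays out. Otherwise the membership of row $i$ is flipped.

This *toggle* is an involution on the independent sets of the path. A layer toggles rows of one parity, so it acts as a bijection.

At layer $3i$, row $i$ is also appended, while row $i-1$ is left unchanged. The new row enters the state exactly when row $i-1$ is out of it and the control site is unselected. The control can therefore produce every value compatible with row $i-1$.

By induction on $x$, every independent set of the path of started rows can be reached. ∎

The lemma also holds for translates of a channel and for its mirror images in either coordinate.

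Next we need to compare two states without spreading them over more rows. Classify the sets in $\mathcal I_b$ by their numbers of even and of odd elements, and let $\mathcal C$ be a largest class. Then
$$|\mathcal C|\ge\varphi^b/(b+1)^2.\tag{1}$$

A *junction* consists of a channel running to the right and ending at layer $X$, and a mirrored channel on the same rows running to the left and ending at layer $X+1$.

- The first channel *sends* $Y$ if its controls would produce the state $Y$ on layers $X+1,X+2$, were it two layers longer.
- The second channel *expects* $Y'$ if its own state on those two layers is $Y'$.

By Lemma 3, any set can be sent and any set can be expected.

**Lemma 4.** *Let $Y,Y'\in\mathcal C$. The selected sites of a channel sending $Y$ and a channel expecting $Y'$ form an independent set if and only if $Y=Y'$.*

*Proof.* Edges between the channels only reach the layers $X+1$ and $X+2$ of the second one. If $Y'=Y$, these layers contain the greedy continuation of the first channel, so there is no conflict.

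Conversely, suppose there is no conflict. On layer $X+1$, the greedy continuation $Y$ takes every site with no selected earlier neighbour. Hence $Y'$ is contained in $Y$ on that layer. The layer consists of the rows of one parity, so the two sets have equal size there and coincide. The same argument then applies to layer $X+2$. ∎

### C. Assembling the instance

The weights of Lemma 1 grow exponentially with the size of a module, so channels must be renewed after a bounded distance. Renewal needs spare rows. We let many channels share one gap, which moves back and forth among them.

**Proposition 5.** *For every $\delta>0$ there is a constant $W$ with the following property. A CNF formula with $n$ variables and $\mu$ clauses can be converted in polynomial time into a triangular instance with weights at most $W$ and a target value. The instance satisfies*
$$n\le L\le\frac{(1+\delta)\,n}{\log_2\varphi}+O(1),\qquad M=O(n+\mu),$$
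*and its optimum reaches the target if and only if the formula is satisfiable.*

*Proof.* We choose three sets of constants in order: an odd $b$, then even numbers $g$ and $\ell$ that are large in terms of $b$, and finally $m\ge2$.

*Tracks.* Let $\beta=\lfloor\log_2|\mathcal C|\rfloor$. Split the variables into blocks of $\beta$, and identify the assignments of a block with $2^\beta$ words of $\mathcal C$. Each block has a *track*. The tracks form $G=\lceil n/(m\beta)\rceil$ *groups* of $m$, with dummy variables added if needed.

The groups are stacked, and each occupies $m(b+1)+g$ rows. Within its group, track $j$ has two possible positions. The *low* position consists of the $b$ rows starting at row $(j-1)(b+1)+1$. The *high* position is the low one shifted by $g$ rows.

*Sweeps.* Divide the layers into *steps* of $\ell$ layers. In each step an active group moves one track, while its other tracks run straight on.

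- A forward sweep moves the tracks $1,\dots,m$, in this order, from high to low.
- A backward sweep moves the tracks $m,\dots,1$ from low to high.

Group $a=0,\dots,G-1$ starts at step $a(m-1)+1$. It performs $2\mu-1$ alternating sweeps, beginning with a forward one. The $c$-th forward sweep is assigned to clause $c$. With this timing, the sweep for clause $c$ ends in group $a$ in the same step in which it begins in group $a+1$.

*Boxes.* When track $j$ moves, all tracks with smaller index are low and all tracks with larger index are high. The rows from the start of its low position to the end of its high position thus contain no other track, and they are bordered on both sides by an empty row. These rows, during this step, form a *box*. Its *core* is a rectangle between the two positions, separated from each of them by one row and from the ends of the box by a few layers.

Each box has one module, made of three parts:

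1. a register and circuit in the core, given by Lemma 2;
2. a leftward channel in the old position of the track, lying in the left third of the box, which forms a junction with the incoming channel;
3. a rightward channel in the new position, starting in the right third of the box and running to the junction in the track's next box.

Each channel is oriented so that its control leads point to the core. Part 2 is omitted in the first box of a track, and part 3 in the last.

*Links.* Consecutive boxes of the same clause are joined by two leads, one from each core, whose far ends are adjacent. Inside a group, these leads follow a row common to both cores. Between two groups, they follow a lattice diagonal through the middle thirds of the two boxes, which contain no channel. Junctions and links provide the only edges between different modules.

*States.* In a backward sweep, the state of a module is one of the $2^\beta$ words $Y$. The module expects $Y$ and sends $Y$.

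In a forward sweep, the state also contains two bits $p$ and $p'$. They claim that the clause has been satisfied before and after this box, respectively. The allowed states obey three rules:

- $p'=1$ requires that $p=1$ or that $Y$ satisfies the clause;
- $p=0$ in the first box of the clause;
- $p'=1$ in the last box of the clause.

The end of the incoming link is selected when $p=1$, and the end of the outgoing link is selected when $p'=0$. A link therefore forbids exactly the case in which $p'=0$ in one box and $p=1$ in the next.

Each module has at most $4\cdot2^\beta$ states and $2b+2$ leads. Lemma 2 therefore applies once $g$ and $\ell$ are large in terms of $b$ alone, independently of $m$. We weight each module by Lemma 1, so that its optima are the greedy extensions of its allowed states. A module spans at most $2m$ steps, so its size and weights are bounded in terms of $b,g,\ell,m$.

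*Correctness.* Let the target be the sum of the module optima. An independent set reaches it exactly when its restriction to every module is the greedy extension of an allowed state.

Suppose this happens. By Lemma 4, the word $Y$ is constant along each track, so the words define an assignment. The chain of boxes of each clause starts with $p=0$ and ends with $p'=1$. The links force some box to have $p=0$ and $p'=1$, and the word in that box satisfies the clause.

Conversely, take a satisfying assignment and make all claims truthfully. Then no junction or link has a conflict, and the target is reached.

*Size.* There are at most $Gm+2m\mu$ steps, so $M=O(n+\mu)$. The number of rows is
$$L=G\,\bigl(m(b+1)+g\bigr)=\frac{b+1+g/m}{\beta}\,n+O(1).$$
It is at least $n$, because $\beta\le b$. By Eq. (1), $\beta\ge b\log_2\varphi-2\log_2(b+1)-1$. Taking first $b$ and then $m$ large gives the stated bound. ∎

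### D. Proof of the lower bound

*Proof of Theorem 1.* Write $\varphi-\varepsilon=\varphi^{1-\eta}$. Take $k$ from the hypothesis with parameter $\eta/8$. Apply sparsification with $\zeta=\eta/8$, and then Proposition 5 with $\delta=\eta/2$.

This produces at most $2^{\eta n/8}$ instances with $M\le KL$, where $K$ and $W$ depend only on $\varepsilon$. On each of them,
$$(\varphi-\varepsilon)^L=O\bigl(2^{(1-\eta)(1+\delta)n}\bigr)=O\bigl(2^{(1-\eta/2)n}\bigr).$$

A classical algorithm as in the theorem would solve $k$-SAT in time $2^{(1-3\eta/8)n}\,\mathrm{poly}(n)$. A quantum algorithm, after error reduction, would solve it in time $2^{(1-\eta/4)n/2}\,\mathrm{poly}(n)$. Each contradicts the corresponding choice of $k$. ∎

### E. Impact of density

With polynomially bounded weights, the filling has no effect on the optimal base.

**Corollary 6.** *For every $\rho\in(0,1]$, Theorem 1 holds for instances of filling $\rho$ (up to one site), with weights $O(L^2)$ and with $K$ depending also on $\rho$.*

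*Proof.* Lengthen the rectangle by a constant factor so that its filling is at most $\rho$. Multiply all weights by $LM+1$, and add atoms of weight 1 until the filling is $\rho$. The new atoms contribute at most $LM$ in total. Dividing the new optimum by $LM+1$ and rounding down therefore recovers the old one. ∎

In particular, the drop in difficulty observed at full filling in Ref. [3] does not occur for worst-case weights.

## III. Faster classical solvers

### A. Sweeping over coarse variables

Both algorithms use the following standard form of the sweep. Consider a $p\times M'$ array of variables, each with at most $D$ values, and suppose that every term of an objective involves only one $2\times2$ square of the array. Process the variables column by column. At most $p+2$ of them are needed at any time. The maximum of a sum of such terms, or the sum of a product of them, is then obtained in
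$$O(pM'D^{\,p+2})\tag{2}$$
operations.

We will group the rows into bands of $b$ and describe a column of a band with far fewer than $\varphi^b$ values.

### B. Impact of weight

Without weights, an optimal set is dense in every region, and few column patterns are compatible with that density.

Define the *column* of a triangular site by $t=(x-i)/2$. Each column is a path, and the site in row $i$ is adjacent to rows $i-1$ and $i$ of the next column. The value $i-t \bmod 3$ is a proper 3-colouring.

Consider one column in a band with rows $1,\dots,b$. Let it contain $n$ atoms, and let $S$ be an independent set of them. Call the rows $0,\dots,b$ of the next column *cells*. A selected atom in row $i$ covers the cells $i-1$ and $i$. A vacancy in row $i$ places a divider between these two cells.

The dividers split the cells into intervals, and an interval of $k$ cells corresponds to $k-1$ consecutive atoms. Let $d(S)$ be the sum of $\lceil\text{length}/2\rceil$ over the maximal uncovered stretches inside the intervals. An independent set extending $S$ has at most $d(S)$ atoms in the next column of the band. Define the *score*
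$$\sigma(S)=2|S|+d(S)-n.$$

**Lemma 7.** *Let $\theta=4/3$ and $c=1.549$. For every pattern of vacancies, $\sum_S\theta^{\sigma(S)}\le c^{\,b+1}$.*

*Proof.* The sum factorizes over the intervals. Let $u_k$ be the factor of an interval of $k$ cells, and put $y_k=\theta^{k-1}u_k$. Then $y_k$ counts placements of disjoint dominoes on $k$ cells, with weight $\theta^2$ per domino and $\theta^{\lceil j/2\rceil}$ per uncovered stretch of length $j$.

A possibly empty stretch has generating function $R=(1+\theta z)/(1-\theta z^2)$. Therefore
$$\sum_k y_kz^k=\frac{R}{1-\theta^2z^2R}=\frac{1+\theta z}{1-(\theta+\theta^2)z^2-\theta^3z^3}.$$
This gives
$$u_1=\tfrac43,\qquad u_2=\tfrac73,\qquad u_3=\tfrac{11}3,\qquad u_k=\tfrac74u_{k-2}+u_{k-3}\quad(k\ge4).$$
We have $c>4/3$, $c^2>2.39$ and $c^3>3.716$. The last number exceeds both $11/3$ and $\tfrac74c+1=3.71075$. By induction, $u_k\le c^k$. The interval lengths sum to $b+1$, which proves the claim. ∎

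Fix an integer $r\ge2$ and put $b=r^2$. Divide the rows into $p=\lceil L/b\rceil$ bands and the columns into slabs of $r$. Pad with vacancies so that the first and last slabs are empty. A *block* is the intersection of a band and a slab.

**Lemma 8.** *Let $I$ be a maximum independent set. Every block has a column on which $I$ has score at least $-3r-2$.*

*Proof.* Let the block contain $n_0$ atoms. At least $n_0-2b-2r$ of them are off its boundary, and a third of those share a colour. Replacing the part of $I$ in the block by these atoms preserves independence. Hence, if $S_1,\dots,S_r$ are the parts of $I$ in the columns of the block,
$$3\sum_t|S_t|\ge n_0-2b-2r.$$
Since $d(S_t)\ge|S_{t+1}|$ for $t<r$,
$$\sum_t\sigma(S_t)\ge3\sum_t|S_t|-|S_1|-n_0\ge-3b-2r.$$
Dividing by $r$ proves the claim. ∎

*Proof of Theorem 2.* Introduce one variable per block. It records one column of the block, a pattern of score at least $-3r-2$ on that column, and the patterns on the first and last rows of the block. By Lemma 7, the number of values is at most
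$$D=r\,4^r\,\theta^{3r+2}\,c^{\,b+1}=c^{\,b}\,2^{O(r)}.$$

Take two consecutive blocks of a band, with recorded columns $t<t'$. Consider the independent sets in columns $t,\dots,t'$ of the band that agree with all patterns recorded there. The term for this pair is the largest number of atoms that such a set has in columns $t+1,\dots,t'$, or $-\infty$ if there is no such set. For fixed $r$, it is computed in constant time.

We also add a term $-\infty$ whenever the recorded rows of two adjacent bands conflict. Every term involves only a $2\times2$ square of blocks.

An assignment of finite value glues to an independent set whose size is that value. By Lemma 8, a maximum independent set $I$ gives an assignment of value at least $|I|$. The maximum is therefore the independence number.

Finally, $D^{p+2}=O\bigl((c\,2^{O(1/r)})^L\bigr)$, which is $O(1.55^L)$ for a large constant $r$. Equation (2) completes the proof. ∎

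### C. Impact of the lattice

On the King's lattice, the saving is algebraic and holds for every choice of weights. Let $T_m$ be the transfer matrix for $m$ rows. It is indexed by $\mathcal I_m$, with $T_m(S,S')=1$ if no element of $S$ is equal or adjacent to an element of $S'$, and $T_m(S,S')=0$ otherwise.

**Lemma 9.** *The ranks $r_m$ of $T_m$ satisfy $r_0=1$, $r_1=r_2=2$, $r_3=4$ and*
$$r_m=r_{m-1}+2r_{m-4}\qquad(m\ge4).$$
*In particular, $r_m\le2\kappa^m$.*

*Proof.* List the sets avoiding $m$ before those containing it. Then
$$T_m=\begin{pmatrix}T_{m-1}&B_{m-1}\\B_{m-1}^{\mathsf T}&0\end{pmatrix},\qquad B_m=\begin{pmatrix}T_{m-1}\\0\end{pmatrix},$$
where the rows of $B_m$ are indexed by $\mathcal I_m$. Let $c_m$ be the rank of $(T_m\;\;B_m)$. Expanding once more gives
$$T_m=\begin{pmatrix}T_{m-2}&B_{m-2}&T_{m-2}\\B_{m-2}^{\mathsf T}&0&0\\T_{m-2}&0&0\end{pmatrix},\qquad (T_m\;\;B_m)=\begin{pmatrix}T_{m-1}&B_{m-1}&T_{m-1}\\B_{m-1}^{\mathsf T}&0&0\end{pmatrix}.$$
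In both matrices, subtract the third block column from the first. The top-left block vanishes, and the remaining nonzero parts occupy disjoint rows and columns. Since each $T_j$ is symmetric,
$$r_m=2c_{m-2}\quad(m\ge3),\qquad c_m=c_{m-1}+r_{m-2}\quad(m\ge2).$$
Combining the two identities gives the recurrence. The initial values follow by inspection, and the bound follows by induction. ∎

*Proof of Theorem 3.* We compute the polynomial $Z(z)=\sum_Iz^{w(I)}$, summed over all independent sets. Use $p=\lceil L/b\rceil$ bands of $b=\lceil\sqrt L\,\rceil$ rows. By Gaussian elimination, factor $T_b=UV$ with inner dimension $r_b$. The entries of $U$ and $V$ are rationals with a common denominator and $2^{O(b)}$ bits.

Let $S_{j,t}\in\mathcal I_b$ be the pattern in band $j$ and column $t$. Then $Z$ is a sum over these patterns of a product of three kinds of factor:

- $z^{w(S_{j,t})}$, or 0 if the pattern uses a vacancy;
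- $T_b(S_{j,t},S_{j,t+1})$;
- constraints between adjacent bands, which involve only the first and last bits of the patterns.

Expand each factor of the second kind as
$$\sum_{\alpha_{j,t}}U(S_{j,t},\alpha_{j,t})\,V(\alpha_{j,t},S_{j,t+1}).$$
Take as the variable at $(j,t)$ the index $\alpha_{j,t}$ together with the two end bits of $S_{j,t}$. With these variables fixed, the sums over the patterns decouple. The pattern at $(j,t)$ contributes
$$\sum_S V(\alpha_{j,t-1},S)\,z^{w(S)}\,U(S,\alpha_{j,t}),$$
where $S$ avoids the vacancies and has the recorded end bits. The factor $V$ is absent in the first column, and the factor $U$ in the last.

These contributions can be tabulated in time $2^{O(b)}\,\mathrm{poly}(M,W)$. Every factor now involves only a $2\times2$ square of variables, and each variable has $D\le4r_b\le8\kappa^b$ values. Thus
$$D^{p+2}\le(8\kappa^b)^{L/b+3}=\kappa^L\,2^{O(\sqrt L)}.$$
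The polynomials have degree at most $LMW$ and coefficients of $M\,2^{O(\sqrt L)}$ bits, so Eq. (2) gives the stated time. The degree of $Z$ is the optimum. An optimal set can be found by deleting atoms one at a time and repeating the computation. ∎

The same computation gives the degeneracies of the ground and first excited levels, which determine the hardness parameter used in Refs. [1, 2].

## IV. Conclusion and perspectives

Under SETH, the weighted triangular layout has optimal base exactly $\varphi$, and Proposition 5 generates instances that approach it. Removing the weights or passing to the King's lattice lowers the base to at most $1.55$. This gives a solver-independent reason to prefer weighted triangular arrays as benchmarks, in agreement with the observations of Ref. [3]. It also limits what such benchmarks can show. Under QSETH, no quantum algorithm improves on the sweep by more than a quadratic speed-up in the worst case, up to an arbitrarily small loss in the base.

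All our statements are asymptotic, concern the worst case, and assume a perfect nearest-neighbour blockade on the given lattice. The constants $W$ and $K$ grow as $\varepsilon$ decreases and are far beyond present hardware. The overheads in Theorems 2 and 3 may outweigh the gain on current arrays. We report no numerical results and claim no crossover size.

Three questions remain open. We do not know the optimal bases for unweighted triangular instances or for optimization on the King's lattice. We do not know whether $\varphi$ remains optimal at aspect ratio one. Finally, the complexity of randomly diluted arrays is not settled by these methods.

## Appendix A: Drawing circuits on the triangular lattice

*Proof of Lemma 2.* Start with a register of $2q$ vertices and distinguish the states $J_1,\dots,J_q$. The bits of its odd vertices determine the index $a$, so each output $y^a_j$ is a Boolean function of these bits.

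Under the greedy rule, a vertex with two earlier neighbours computes their NOR, and a vertex with one earlier neighbour computes its negation. Choose a circuit of such gates for the outputs, and order its vertices topologically.

Draw the circuit with its inputs attached along the register and its outputs on the outer face, in the cyclic order of the leads. Replace every wire crossing by the standard crossover made of three XOR gates, each of which has a planar NOR circuit [18]. Implement fan-out by trees of double negations. The result is a plane graph of maximum degree three, whose size is bounded in terms of $q$ and $k$.

Magnify a polygonal drawing of this graph, and replace its edges by induced lattice paths that leave each vertex at angles of $120^\circ$. With enough magnification, distinct paths touch only at common endpoints. Continue the leads into the rectangle, spread neighbouring leads apart by turning them one at a time, and connect them to the outputs in cyclic order. The room needed depends only on $q$ and $k$.

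It remains to fix parities. On a straight stretch through $(0,0)$ along a row, replacing that site by the two sites $(1,-1)$ and $(1,1)$ keeps the path induced and lengthens it by one. Using such detours, we arrange that every edge, including each output edge with its lead, is subdivided an even number of times.

An even chain of negations preserves the value it carries, so the circuit is unaffected. The subdivided register is again a path with an even number of vertices, and each $J_a$ extends to one of its states. These extensions are the required distinguished states. ∎
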